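\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\SPAN}{span}

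\title{Maximal matroids and closed circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jackson and Tanigawa proposed to characterize the rigidity matroid $\RR^d_n$ and the
hyperconnectivity matroid $\HH^d_n$ as unique maximal matroids with two prescribed types of
circuits. This is known to fail for $\RR^d_n$ with $d\geq5$ and for $\HH^d_n$ with $d\geq2$.
We prove that for every $d\geq4$ and all large $n$, the matroid $\RR^d_n$ is not even maximal,
whichever finite list of circuits is prescribed. We also prove that no other matroid can take
the place of the two candidates: the two posets have more than one maximal element for $d\geq5$
and $d\geq3$, respectively.
\end{abstract}

\section{Introduction}

Jackson and Tanigawa~\cite{JT24} conjectured that the generic rigidity and hyperconnectivity
matroids are the freest matroids in which a certain complete graph and a certain complete
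bipartite graph are circuits. Bulavka and Tancer~\cite{BT26} refuted both conjectures outside a
few low dimensions. They pointed out two ways in which the idea might survive: a longer finite
list of circuits might characterize the matroid, or the original list might still have a freest
matroid, different from the conjectured one.

In this article we exclude the first possibility for the rigidity matroid, including the open
case of dimension four. We exclude the second one for both matroids in all dimensions covered
by~\cite{BT26}.

\paragraph{Matroids with prescribed circuits.}
We treat a graph as a set of edges and a matroid as the family of its independent sets, so that
the weak order of matroids is inclusion. For a family $\XX$ of graphs, an \emph{$\XX$-matroid} is
a matroid on the edges of $K_n$ in which all copies of the members of $\XX$ are circuits. A
sequence $X_1,\dots,X_s$ of such copies is \emph{proper} if each $X_i$ has an edge lying in none
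of its predecessors. In every $\XX$-matroid, such a sequence gives the bound
\begin{equation}\label{e:val}
  \rk(F)\leq |F\cup X_1\cup\dots\cup X_s|-s \qquad\text{for all } F\subseteq K_n;
\end{equation}
see~\cite[Lemma~3.3]{CJT22b}. The minimum of the right-hand side over all proper sequences is
denoted by $\val_\XX(F)$. By~\cite[Lemma~1.2]{JT24}, two distinct maximal $\XX$-matroids can
exist only if $\val_\XX$ fails to be submodular.

\paragraph{The two conjectures and earlier counterexamples.}
Let $\HH^d_n$ be Kalai's generic $d$-hyperconnectivity matroid~\cite{Kal85} and let $\RR^d_n$ be
the generic $d$-dimensional rigidity matroid. Both have rank $dn-\binom{d+1}2$ for $n\geq d$.

\begin{conjecture}[{\cite[Conjecture~6.6.a]{JT24}}]\label{c:h}
For $d\geq1$ and $\XX=\{K_{d+2},K_{d+1,d+1}\}$, the only maximal $\XX$-matroid is $\HH^d_n$, and
its rank function equals $\val_\XX$.
\end{conjecture}

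\begin{conjecture}[{\cite[Conjecture~6.3]{JT24}}]\label{c:r}
For $d\geq3$ and $\XX=\{K_{d+2},K_{d+2,d+2}\}$, the only maximal $\XX$-matroid is $\RR^d_n$, and
its rank function equals $\val_\XX$.
\end{conjecture}

Bulavka and Tancer~\cite{BT26} found an $\XX$-matroid not contained in $\HH^d_n$ for $d\geq3$ and
$n\geq2d+2$, and one not contained in $\RR^d_n$ for $d\geq5$ and $n\geq 2d+4$. For
hyperconnectivity, Tyomkyn~\cite{Tyo26} then proved more: if $d,k\geq2$ and $n=8k+d-1$, then
$\HH^d_n$ is strictly contained in an $\XX$-matroid of the same rank. His matroid is the
relaxation of a circuit-hyperplane whose size grows with $n$, so it also shows that no finite list
of circuits characterizes $\HH^d_n$. These results do not decide whether $\RR^d_n$ is maximal, nor
whether a unique maximal $\XX$-matroid exists in either conjecture.

\paragraph{The rigidity matroid is not maximal.}
A matroid on $K_n$ is \emph{symmetric} if it is invariant under permutations of the vertices.

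\begin{theorem}\label{t:notmax}
Let $d\geq4$, and let $n\geq d+323$ or $n=d+27$. Then $\RR^d_n$ is strictly contained in a
symmetric matroid $N$ of rank $dn-\binom{d+1}2$ such that every circuit of $\RR^d_n$ with fewer
than $n$ vertices is a circuit of $N$. In particular, there is no family $\XX$ of graphs with
fewer than $n$ vertices for which $\RR^d_n$ is a maximal $\XX$-matroid.
\end{theorem}

Two repairs of Conjecture~\ref{c:r} are posed as questions in~\cite[Section~5]{BT26}: adding cones
over complete bipartite graphs to $\XX$, and, following a suggestion of Tyomkyn, admitting only
matroids of rank $dn-\binom{d+1}2$. By Theorem~\ref{t:notmax}, both fail for every $d\geq4$. In
dimension four the conjecture itself fails for much smaller $n$.

\begin{proposition}\label{p:four}
If $n\geq22$, then $\RR^4_n$ is not the unique maximal $\{K_6,K_{6,6}\}$-matroid.
\end{proposition}

For $d\leq2$ the matroid $\RR^d_n$ is the unique maximal $K_{d+2}$-matroid; see~\cite{JT24}. For
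$d=3$ this role is played by the generic cofactor matroid $\CC^3_n$, as shown by Clinch, Jackson
and Tanigawa~\cite{CJT22a,CJT22b}. Hence the condition $d\geq4$ in Theorem~\ref{t:notmax} is best
possible unless Whiteley's conjecture $\RR^3_n=\CC^3_n$ from~\cite{Whi96} is false. We mention that
Dewar and Vermant~\cite{DV26} modify $\RR^d_n$ in the opposite direction. They construct symmetric
matroids strictly \emph{below} $\RR^d_n$ which agree with it on $n-1$ vertices.

\paragraph{There is no unique maximal matroid.}
The next two theorems apply to the families in Conjectures~\ref{c:h} and~\ref{c:r}, and also to
the enlarged families of cones proposed in~\cite{BT26}.

\begin{theorem}\label{t:h}
Let $d\geq3$ and let $\XX$ be a finite family of circuits of the $d$-hyperconnectivity matroid with
$K_{d+1,d+1}\in\XX$. For all sufficiently large $n$ there are at least two maximal $\XX$-matroids
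on $K_n$. In particular, $\val_\XX$ is not submodular. If the members of $\XX$ have at most
$(d+1)^2$ edges, then $n\geq2d+8$ suffices.
\end{theorem}

\begin{theorem}\label{t:r}
Let $d\geq5$, $n\geq2d+10$, and let $\XX$ be a family of circuits of $\RR^d_n$, each with at most
$(d+2)^2$ edges, with $K_{d+2,d+2}\in\XX$. Then there are at least two maximal $\XX$-matroids on
$K_n$. In particular, $\val_\XX$ is not submodular.
\end{theorem}

All four statements are proved by constructing \emph{closed circuits}, that is, circuits which are
also flats. For Theorem~\ref{t:notmax} we follow the strategy of Tyomkyn~\cite{Tyo26}: assemble a
circuit-hyperplane from small complete bipartite graphs, certify by a motion that it is closed,
take cones, and relax. What is new is the construction of such graphs in $\RR^4_n$. For
Theorems~\ref{t:h} and~\ref{t:r} we find closed circuits which stay dependent in every
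$\XX$-matroid above the candidate. Jackson and Tanigawa~\cite{JT25} use an obstruction of this kind
for matroids in which stars are circuits, in analogy with an example of Las Vergnas~\cite{LV81} on
matroid products.

\paragraph{Outline.}
Section~\ref{s:prelim} describes the two matroids by linear forms and collects basic facts on
closed circuits. The two constructions are in Sections~\ref{s:four} and~\ref{s:forced}, which are
independent of each other. The results above are deduced in Section~\ref{s:proofs}, and
Section~\ref{s:questions} lists the cases that remain open.

\section{Properties of the rigidity and hyperconnectivity matroids}
\label{s:prelim}

We work in $\Cx^k$ with the bilinear form $\ip xy=\sum_i x_iy_i$. A \emph{placement} of a vertex
set $V$ is a map $p\colon V\to\Cx^k\setminus\{0\}$. It is \emph{generic} if its coordinates are
algebraically independent over $\Q$; real and complex generic placements give the same matroids
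below. A \emph{dependency} is a vector $\lambda\in\Cx^V$ with $\sum_v\lambda_vp_v=0$. For distinct
$u,v\in V$ consider the linear form
\[
  \eps_{uv}(q)=\ip{q_u}{p_v}+\ip{q_v}{p_u},\qquad q\colon V\to\Cx^k .
\]
If $\lambda$ and $\nu$ are dependencies with disjoint supports, then bilinearity gives
\begin{equation}\label{e:product}
  \sum_{u,v}\lambda_u\nu_v\,\eps_{uv}=0 .
\end{equation}
We write $L\times R$ for the complete bipartite graph with sides $L$ and $R$. A \emph{non-edge} of a
graph $G$ is a pair of vertices of $G$ that is not an edge of $G$.

\paragraph{Rigidity matroid.}
Let $k=d+1$. A \emph{displacement} is a map $q\colon V\to\Cx^k$ with $\ip{q_v}{p_v}=0$ for all $v$.
It is a \emph{motion} of a graph $G$ if $\eps_e(q)=0$ for all $e\in G$. Let $\rk_p(G)$ be the rank
of the forms $\eps_e$, $e\in G$, on the $d|V|$-dimensional space of displacements. For generic $p$
this is the rank of $G$ in $\RR^d_n$. Indeed, after rescaling we can write $p_v=(x_v,1)$ and
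$q_v=(y_v,-\ip{y_v}{x_v})$, and then $\eps_{uv}(q)=-\ip{y_u-y_v}{x_u-x_v}$ is a row of the usual
rigidity matrix. For an arbitrary placement, $\rk_p(G)$ is at most the generic value, because
$|V|+\rk_p(G)$ is the rank of a matrix whose entries are polynomials in $p$.

A graph is \emph{$d$-degenerate} if it can be dismantled by repeatedly deleting a vertex of degree
at most $d$. In both $\RR^d_n$ and $\HH^d_n$, circuits have minimum degree at least $d+1$. Thus
$d$-degenerate graphs are independent, and the closure of a graph has no new vertices. In
particular, being a closed circuit does not depend on $n$, and we often drop this index.

Let $\cone(G)$ be the graph $G$ together with a new vertex adjacent to all vertices of $G$.

\begin{lemma}\label{l:cone}
If $G$ is a closed circuit in $\RR^d$, then $\cone(G)$ is a closed circuit in $\RR^{d+1}$.
\end{lemma}

\begin{proof}
Coning takes independent graphs of $\RR^d$ to independent graphs of
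$\RR^{d+1}$~\cite[Theorem~5]{Whi83}, and it takes circuits to circuits~\cite[Lemma~5.3]{GGJ22}. A
non-edge $f$ of $\cone(G)$ is a non-edge of $G$. For $e\in G$ the graph $G-e+f$ is independent, and
hence so is $\cone(G)-e+f$. Therefore $f$ is not in the closure of $\cone(G)$.
\end{proof}

\paragraph{Hyperconnectivity matroid.}
For a generic placement in $\Cx^k$, the matroid $\HH^k_n$ is represented by the forms
$\ip{q_u}{p_v}-\ip{q_v}{p_u}$, $u<v$, on the space of \emph{all} maps $q\colon V\to\Cx^k$. After
changing the sign of $q$ on $R$, its restriction to $L\times R$ is represented by the forms $\eps_e$
on this space. A linear relation among them is a matrix $W\in\Cx^{L\times R}$ all of whose rows and
columns are dependencies. We call such a matrix a \emph{stress}.

The first part of the next lemma is standard, and the second is essentially due to Bolker and
Roth~\cite{BR80}.

\begin{lemma}\label{l:bipartite}
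Let $k\geq2$ and $|L|,|R|\geq2$.
\begin{enumerate}[(a)]
\item The graph $L\times R$ is a flat of $\HH^k$.
\item If $|L|+|R|<\binom{k+1}2$, then $L\times R$ is a flat of $\RR^{k-1}$, and the restrictions of
$\RR^{k-1}$ and $\HH^k$ to $L\times R$ coincide.
\end{enumerate}
\end{lemma}

\begin{proof}
For a $k\times k$ matrix $X$, put $q^X_w=Xp_w$ for $w\in L$ and $q^X_w=-Xp_w$ for $w\in R$. Let
$u,v$ be two vertices on the same side. If $X$ is skew-symmetric with $\ip{Xp_u}{p_v}\neq0$, then
the hyperconnectivity forms of $L\times R$ vanish at $q^X$ and the form of $uv$ does not. This
proves~(a).

For~(b), observe that the vectors $p_w$, $w\in L\cup R$, together with $p_u+p_v$ impose independent
conditions on quadratic forms. Indeed, $p_u,p_v,p_u+p_v$ do so, and each further generic vector
imposes a new condition as long as a nonzero form remains. Choose a symmetric $X$ whose quadratic
form vanishes at all $p_w$ but not at $p_u+p_v$. Then $q^X$ is a motion of $L\times R$ with
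$\eps_{uv}(q^X)\neq0$, so $L\times R$ is a flat.

A combination $\sum_{e\in L\times R}W_e\eps_e$ vanishes on all displacements if and only if it
equals $\sum_w\theta_w\ip{q_w}{p_w}$ for some scalars $\theta_w$. Evaluating at $q^X$ for symmetric
$X$ gives $\sum_w\pm\theta_w\ip{Xp_w}{p_w}=0$, and so all $\theta_w$ are zero. Hence the two
representations have the same linear relations on $L\times R$.
\end{proof}

We also need the bipartite coning of Kalai, Nevo and Novik~\cite{KNN16}. The proof below is the one
that Tyomkyn~\cite{Tyo26} gives for circuit-hyperplanes.

\begin{lemma}\label{l:bicone}
Let $G\subseteq L\times R$ be a closed circuit in $\HH^k$, $k\geq2$, with vertex set $L\cup R$. Add
a new vertex to each side and join it to the whole enlarged opposite side. The resulting graph $G'$
is a closed circuit in $\HH^{k+1}$.
\end{lemma}

\begin{proof}
Stresses do not change if an invertible linear map is applied to the vectors on one side. Thus we
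may place both new vertices at $(0,\dots,0,1)$ and each old vertex $v$ at a generic vector
$(p_v,s_v)\in\Cx^k\times\Cx$. The stresses of this placement are exactly the matrices
\[
  \begin{pmatrix} W&-Ws_R\\ -s_L^\top W& s_L^\top Ws_R\end{pmatrix},
\]
where $W$ is a stress of $p$. Hence $G'$, as well as $G'+f$ for any $f\in L\times R$, supports a
one-dimensional space of stresses. If $W$ has support $G$, all the new entries are nonzero by the
genericity of $s$. So $G'$ is a circuit, and it is closed by Lemma~\ref{l:bipartite}(a).
\end{proof}

\paragraph{Relaxing closed circuits.}
The following operation is a truncation followed by circuit-hyperplane relaxations;
see~\cite{Oxl11}.

\begin{lemma}\label{l:relax}
Let $\FF$ be a nonempty family of closed circuits of a matroid $M$, all of size $s$. Then
$N=\{I\in M\colon |I|\leq s\}\cup\FF$ is a matroid of rank $s$. Every circuit of $M$ that is not in
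$\FF$ and has at most $s+1$ elements is a circuit of $N$.
\end{lemma}

\begin{proof}
The family $N$ is closed under taking subsets. Let $I,J\in N$ with $|I|<|J|$. Then $I\in M$, and
augmentation needs checking only for $J\in\FF$. If $I\subseteq J$, any element of $J\setminus I$ can
be added to $I$. Otherwise $\rk_M(I\cup J)\geq s>|I|$ because $J$ is closed, so $I+e\in M$ for some
$e\in J\setminus I$. The remaining assertions are immediate from the definition of $N$.
\end{proof}

\section{Closed circuits in the four-dimensional rigidity matroid}
\label{s:four}

The building block of this section is a graph which forces $\eps_{a't}=g\,\eps_{at}$ and
$\eps_{a't'}=g\,\eps_{at'}$ with the same factor $g$ in both equations. We arrange such equations in
a cycle in which every factor appears once together with its inverse. One equation is then
redundant, and this produces a circuit.

\paragraph{Tours.}
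Let $e_0,e_1,\dots,e_{2m}=e_0$ be a cyclic ordering of all $2m$ edges of a graph $\Gamma$ in which
consecutive edges share a vertex. If $e_{j-1}=at$ and $e_j=a't$, we say that \emph{step $j$ moves
$a$ to $a'$ around the pivot $t$}. A \emph{tour} of $\Gamma$ is such an ordering together with a
partition of the steps $1,\dots,2m$ into pairs, subject to two conditions.
\begin{enumerate}[(T1)]
\item If a step moves $a$ to $a'$, then its partner moves $a'$ to $a$ around a different pivot.
\item No nonempty proper interval of steps is a union of pairs.
\end{enumerate}

\begin{example}\label{ex:small}
The ordering $12,23,34,41$ of the $4$-cycle and the ordering $12,13,14,34,24,23$ of $K_4$ become
tours when step $j$ is paired with step $j+m$.
\end{example}

\begin{example}\label{ex:large}
For $r\geq0$, let $\Gamma_r$ be the complete graph on $\{1,2,3,4,x,y\}$ without the edge $23$,
together with vertices $v_1,\dots,v_r$, each adjacent to $1,2,3,4$. It is $4$-degenerate and it has
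$4r+14=4|V(\Gamma_r)|-10$ edges. We order them as follows:
\begin{gather*}
 1x,1v_1,\dots,1v_r,1y,\quad xy,\quad 2x,21,2v_1,\dots,2v_r,2y,\\
 3y,3v_r,\dots,3v_1,3x,\quad 31,34,24,\quad 4y,4v_r,\dots,4v_1,41,4x .
\end{gather*}
Let $\Phi$ be the sequence of moves $x\to v_1\to\dots\to v_r\to y$ and let $\Psi$ be the sequence
$x\to1\to v_1\to\dots\to v_r\to y$. Let $\alpha,\beta,\gamma,\delta$ be the moves $1\to x$,
$y\to2$, $2\to3$, $1\to4$, and let a bar denote reversal. The steps and their pivots are
\[
\begin{array}{c|cccccccccccc}
\text{moves}&\Phi&\alpha&\beta&\Psi&\gamma&\bar\Phi&\bar\alpha&\delta&\bar\gamma&\bar\beta&\bar\Psi&\bar\delta\\\hline
\text{pivot}&1&y&x&2&y&3&3&3&4&4&4&x
\end{array}
\]
Pairing each move with its barred counterpart gives (T1). If an interval is a union of pairs and
contains some pair, then it contains every pair that interlaces with it. The pair of $\alpha$
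interlaces with all other pairs except that of $\delta$, which interlaces with the pair of $\gamma$.
This gives (T2).
\end{example}

\paragraph{Links.}
Consider a pair of steps of a tour, moving $a$ to $a'$ and back, with the set of pivots
$T=\{t,t'\}$. A \emph{link of length $\ell\in\{1,2\}$} for this pair is the following graph. Put
$a_0=a$ and $a_\ell=a'$; if $\ell=2$, let $a_1$ be a new vertex. Take another new vertex $c$ and,
for $1\leq i\leq\ell$, disjoint sets $C_i$ and $B_i$ of new vertices with $|C_i|=3$ and $|B_i|=5$.
Set
\[
  A_i=\{a_{i-1},a_i,c\}\cup C_i,\qquad C=\{c\}\cup C_1\cup\dots\cup C_\ell .
\]
The link is the union of $C\times T$ and of the \emph{blocks} $A_i\times B_i$. It has $9\ell$ new
vertices and $36\ell+2$ edges. For $\ell=1$ it is $K_{6,7}$ with the $4$-cycle $\{a,a'\}\times T$
removed. We call the vertices of the sets $B_i$ \emph{outer} and the other $4\ell$ new vertices
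\emph{inner}.

An \emph{expansion} of the tour is a union $G$ of $m$ links, one for each pair of steps, with
disjoint sets of new vertices. The edges of $\Gamma$ do not belong to $G$. Counting edges, we get
\begin{equation}\label{e:count}
  4|V(G)|-|G|=4|V(\Gamma)|-|\Gamma| .
\end{equation}

\begin{proposition}\label{p:expansion}
If $\Gamma$ is independent in $\RR^4$, then every expansion $G$ of a tour of $\Gamma$ is a closed
circuit in $\RR^4$.
\end{proposition}

We fix such $\Gamma$ and $G$ for the rest of the section. Let $U$ be the set of vertices of $G$ that
are not outer, and fix a generic placement $p$ of $U$ in $\Cx^5$. Let $\F$ be the field generated by
the coordinates of $p$ on $V(\Gamma)$.

For each block let $\lambda^i$ be a dependency with support $A_i$; it is unique up to a scalar. In a
link of length $2$ we scale so that $\lambda^1_{a_1}+\lambda^2_{a_1}=0$. In every link we put
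$\lambda=\sum_i\lambda^i$. The \emph{gain} of the step moving $a$ to $a'$ is
$-\lambda_a/\lambda_{a'}$, and the gain of its partner is the inverse of this number.

Pick a vertex $c_i\in C_i$ in each block, and replace the coordinates of $p_{c_i}$ by its
coordinates in the basis $p(A_i-c_i)$. This is a birational change of variables. Hence the ratios
$\lambda^i_u/\lambda^i_{c_i}$ with $u\in A_i-c_i$, taken over all blocks, are algebraically
independent over $\F$. It follows that $\lambda_u\neq0$ for all $u\in C$, and that the gains, one
from each pair, are algebraically independent over $\F$.

Let $w_j$ be the product of the gains of the steps $1,\dots,j$. Then $w_{2m}=w_0=1$. By (T2), the
numbers $w_0,\dots,w_{2m-1}$ are distinct Laurent monomials in the gains, and therefore
\begin{equation}\label{e:weights}
  w_0,\dots,w_{2m-1}\text{ are linearly independent over }\F .
\end{equation}
Finally, put $\rho_j=\eps_{e_j}/w_j-\eps_{e_{j-1}}/w_{j-1}$ for $1\leq j\leq2m$. These forms add up
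to zero.

\begin{lemma}\label{l:relation}
Extend $p$ to the outer vertices so that each $p(B_i)$ is a basis of $\Cx^5$.
\begin{enumerate}[(a)]
\item All forms $\rho_j$ vanish on the motions of $G$.
\item If the extended placement is generic, then the forms $\eps_e$, $e\in G$, satisfy a linear
relation in which no coefficient is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a link and a pivot $s\in T$. For $x\in\Cx^5$ and $b\in B_i$, let $[x]_b$ be the coordinate of
$x$ at $p_b$ in the basis $p(B_i)$. We apply~\eqref{e:product} to $\lambda^i$ and to the dependency
supported on $B_i+s$, and we sum over $i$. This gives
\begin{equation}\label{e:link}
  \lambda_a\eps_{as}+\lambda_{a'}\eps_{a's}
  =\sum_{i=1}^\ell\sum_{u\in A_i}\sum_{b\in B_i}\lambda^i_u\,[p_s]_b\,\eps_{ub}
   -\sum_{u\in C}\lambda_u\eps_{us}.
\end{equation}
If $j$ is the step of this link with pivot $s$, then $\rho_j$ is $\mu_s$ times the left-hand side,
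where $\mu_s\neq0$ depends only on $p|_U$. This proves~(a).

Now substitute~\eqref{e:link} into $\sum_j\rho_j=0$. An edge $us\in C\times T$ gets the coefficient
$-\mu_s\lambda_u\neq0$. An edge $ub$ of a block gets the coefficient
$\lambda^i_u[\mu_tp_t+\mu_{t'}p_{t'}]_b$, which is nonzero when $p(B_i)$ is generic. This
proves~(b).
\end{proof}

\paragraph{A motion that detects all non-edges.}
To show that $G$ is closed, we choose the motion first and place the outer vertices afterwards. Call
a displacement $q$ of $U$ \emph{admissible} if in every link $\eps_e(q)=0$ for $e\in C\times T$ and
\begin{equation}\label{e:block}
  \sum_{u\in A_i}\lambda^i_uq_u=0\qquad(1\leq i\leq\ell).
\end{equation}
For such $q$, each block has a unique matrix $X^q_i$ with $X^q_ip_u=q_u$ for all $u\in A_i$. The
quadratic form $Q^q_i(x)=\ip{X^q_ix}{x}$ depends linearly on $q$ and vanishes on $p(A_i)$.

For a fixed link write $T^\perp=\{p_t,p_{t'}\}^\perp$. Let $Z$ be the space of displacements $z$ of
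$U$ that are supported on the inner vertices of the link, take values in $T^\perp$, and
satisfy~\eqref{e:block}. All of them are admissible. The value $z_u$ at an inner vertex lies in the
plane $\Pi_u=\{p_u,p_t,p_{t'}\}^\perp$, and any two of these planes span the three-dimensional space
$T^\perp$. Hence an error from $T^\perp$ in the $i$-th equation~\eqref{e:block} can be corrected at
any two inner vertices of $A_i$. Correcting inside the sets $C_i$ shows that
$\dim Z=8\ell-3\ell=5\ell$.

\begin{lemma}\label{l:admissible}
There is an admissible displacement $q$ such that
\begin{enumerate}[(a)]
\item $\eps_{uv}(q)\neq0$ for every non-edge $uv$ of $G$ with $u,v\in U$, and
\item $Q^q_i(p_v)\neq0$ for every block and every $v\in U\setminus A_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each requirement asks for a linear form on the space of admissible displacements to be nonzero. It
is therefore enough to meet them one at a time.

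Since $\Gamma$ is independent, there are displacements $q$ of $V(\Gamma)$ with $\eps_{e_j}(q)=w_j$
for all $j$. We claim that each of them extends to an admissible one. Fix a link. By the definition
of the gains, $\lambda_a\eps_{as}(q)+\lambda_{a'}\eps_{a's}(q)=0$ for both $s\in T$. For an inner
vertex $u$ the vectors $p_u,p_t,p_{t'}$ are independent, so $\eps_{ut}(q)$ and $\eps_{ut'}(q)$ can be
prescribed by a choice of $q_u$. We make them zero for $u\in C$. If $\ell=2$, we also arrange that
$\lambda^1_{a}\eps_{as}(q)+\lambda^1_{a_1}\eps_{a_1s}(q)=0$ for $s\in T$. Then
\[
  \Big\langle\sum_{u\in A_i}\lambda^i_uq_u,\;p_s\Big\rangle
  =\sum_{u\in A_i}\lambda^i_u\eps_{us}(q)=0
\]
for all $i$ and $s\in T$. So the error in~\eqref{e:block} lies in $T^\perp$, and we remove it by
adding vectors from $\Pi_u$ at two vertices $u\in C_i$. This proves the claim. Note that the
extension has $\eps_{a_is}(q)\neq0$ for $0\leq i\leq\ell$ and $s\in T$.

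\smallskip\noindent\emph{Part (a).}
Suppose first that $u,v\in V(\Gamma)$. If $uv$ is not in the closure of $\Gamma$, we can prescribe
$\eps_{uv}(q)$ along with the values $w_j$. Otherwise $\eps_{uv}$ is a nontrivial $\F$-linear
combination of the forms $\eps_{e_j}$ on displacements, and $\eps_{uv}(q)\neq0$
by~\eqref{e:weights}.

Now let $u$ be an inner vertex of a link. If $v\in T$, then $\ell=2$ and $u=a_1$, a case settled
above. If $v\notin T$, choose $z_u\in\Pi_u$ with $\ip{z_u}{p_v}\neq0$. It suffices to extend this to
some $z\in Z$ with $z_v=0$. If no $C_i$ contains both $u$ and $v$, we correct each
equation~\eqref{e:block} at two vertices of $C_i\setminus\{u,v\}$. If $u,v\in C_i$, we correct the
$i$-th equation at $c$ and at the third vertex of $C_i$. Afterwards we correct the other equation, if
there is one, inside the other triple.

\smallskip\noindent\emph{Part (b).}
For $v\in T$, take the extension $q$ constructed above and put $y=q_v+(X^q_i)^\top p_v$. Then
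$\ip y{p_u}=\eps_{uv}(q)$ for $u\in A_i$. Thus $y$ is nonzero and orthogonal to the four vectors
$p(C_i+c)$. These form a basis together with $p_v$, so $Q^q_i(p_v)=\ip y{p_v}\neq0$.

For $v\notin T$, pick distinct $u,u'\in C_i$. Let $\varphi\neq0$ be orthogonal to
$p(A_i\setminus\{u,u'\})$ and let $0\neq\psi\in\Pi_u\cap\Pi_{u'}$. Put
$z_u=\ip\varphi{p_u}\psi$, $z_{u'}=\ip\varphi{p_{u'}}\psi$, and $z=0$ elsewhere. Then $z\in Z$ and
$Q^z_i(x)=\ip\varphi x\ip\psi x$. This is nonzero at $p_v$ because $v\notin A_i\cup T$.
\end{proof}

\begin{lemma}\label{l:special}
The placement $p$ can be extended to the outer vertices so that each $p(B_i)$ is a basis and
\begin{enumerate}[(a)]
\item some motion $q$ of $G$ satisfies $\eps_f(q)\neq0$ for all non-edges $f$ of $G$;
\item the only motion of $G$ that vanishes on $V(\Gamma)$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $q$ from Lemma~\ref{l:admissible} and write $X_i=X^q_i$ and $Q_i=Q^q_i$. For distinct
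$u,v\in A_i$ we have $Q_i(p_u)=Q_i(p_v)=0$ and $Q_i(p_u+p_v)=\eps_{uv}(q)\neq0$. If $Q_i$ were a
product of two linear forms, one of them would vanish at two of the six vectors $p(A_i)$, which is
impossible. Hence $\Sigma_i=\{x\colon Q_i(x)=0\}$ is an irreducible quadric. It spans $\Cx^5$, and
the only quadratic forms vanishing on it are the multiples of $Q_i$.

We place every $b\in B_i$ on $\Sigma_i$. Such extensions of $p$ form an irreducible variety, namely
a product of quadrics. We are going to impose finitely many Zariski open conditions on it, and it
suffices to check that each one can be met separately. This is clear for the condition that $p(B_i)$
is a basis.

\smallskip\noindent\emph{Part (a).}
Put $q_b=-X_i^\top p_b$ for $b\in B_i$. Then $\ip{q_b}{p_b}=-Q_i(p_b)=0$, and for every vertex
$v\neq b$,
\[
  \eps_{bv}(q)=\ip{q_v-X_ip_v}{p_b}.
\]
This is zero for $v\in A_i$, so $q$ is a motion of $G$. Non-edges inside $U$ are covered by
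Lemma~\ref{l:admissible}(a). Consider a non-edge $bv$ with $b\in B_i$.

If $v\in B_i$, then $\eps_{bv}(q)=-\ip{(X_i+X_i^\top)p_v}{p_b}$. This bilinear form is nonzero, so it
does not vanish on $\Sigma_i\times\Sigma_i$. If $v\notin B_i$, it is enough to have $Q_i(p_v)\neq0$:
then $q_v\neq X_ip_v$, and a suitable $p_b$ exists because $\Sigma_i$ spans $\Cx^5$. For $v\in U$
this is Lemma~\ref{l:admissible}(b). If $v$ is an outer vertex of another block, we may take
$p_v=p_u$ for a vertex $u$ from the triple of that block, and use Lemma~\ref{l:admissible}(b) again.

\smallskip\noindent\emph{Part (b).}
For each link we impose the following open condition:
\begin{equation}\label{e:open}
  \text{if $z\in Z$ and $Q^z_i(p_b)=0$ for all $i$ and all $b\in B_i$, then $z=0$.}
\end{equation}
Let us check that these conditions imply~(b). Let $z$ be a motion vanishing on $V(\Gamma)$, and fix a
link. For $b\in B_i$ we have
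$0=\sum_u\lambda^i_u\eps_{ub}(z)=\ip{\sum_u\lambda^i_uz_u}{p_b}$, so $z$ satisfies~\eqref{e:block}.
The edges of $C\times T$ give $z_u\in T^\perp$ for $u\in C$, and if $\ell=2$, then~\eqref{e:block}
gives the same for $u=a_1$. Thus the part of $z$ on the inner vertices of the link belongs to $Z$.
The edges at $b\in B_i$ force $z_b=-(X^z_i)^\top p_b$, whence $Q^z_i(p_b)=-\ip{z_b}{p_b}=0$.
By~\eqref{e:open}, $z$ vanishes on the inner vertices, and therefore also on the outer ones.

It remains to show that~\eqref{e:open} can be met. For $z\in Z$ the image of $X^z_i$ lies in
$T^\perp$. Hence $Q^z_i(p_t)=0$, whereas $Q_i(p_t)\neq0$. Consequently, $Q^z_i$ vanishes on
$\Sigma_i$ only if $z$ belongs to $Z_i=\{z\in Z\colon Q^z_i=0\}$. Choosing the five points $p(B_i)$
one after another, we obtain:
\begin{itemize}
\item[$(*)$] If $Y\leq Z$, $\dim Y\leq5$ and $Y\cap Z_i=0$, then $B_i$ can be placed on $\Sigma_i$ so
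that no nonzero $z\in Y$ has $Q^z_i(p_b)=0$ for all $b\in B_i$.
\end{itemize}
For $z\in Z_i$ the matrix $X^z_i$ is skew-symmetric. Its kernel is the orthogonal complement of its
image, so it contains $p_t$ and $p_{t'}$. Recall that a skew-symmetric $5\times5$ matrix with four
independent vectors in its kernel is zero.

If $\ell=1$, the kernel also contains $p_a$ and $p_{a'}$. So $Z_1=0$, and we apply $(*)$ to $Y=Z$.

Let $\ell=2$. For $z\in Z_1$, the kernel of $X^z_1$ contains $p_a,p_t,p_{t'}$, which leaves a
one-dimensional space of matrices. Once $X^z_1$ is known, the values of $z$ on $C_2$ have $6-3$
degrees of freedom. Thus $\dim Z_1\leq4$, and likewise $\dim Z_2\leq4$. If $z\in Z_1\cap Z_2$, then
$z_c=X^z_1p_c=X^z_2p_c$ is orthogonal to $p_a,p_{a'},p_c,p_t,p_{t'}$, so it is zero. Then both
kernels also contain $p_c$, and $z=0$. As $\dim Z=10$, there is a five-dimensional subspace
$Y\supseteq Z_2$ with $Y\cap Z_1=0$. Place $B_1$ according to $(*)$. The space
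$Y'=\{z\in Z\colon Q^z_1(p_b)=0\text{ for all }b\in B_1\}$ meets $Y$ trivially, so $\dim Y'\leq5$ and
$Y'\cap Z_2=0$. Placing $B_2$ according to $(*)$ applied to $Y'$ gives~\eqref{e:open}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:expansion}]
Let $p$ be the placement from Lemma~\ref{l:special}. By Lemmas~\ref{l:relation}(a)
and~\ref{l:special}(b), restriction embeds the motions of $G$ into the space of those displacements
of $V(\Gamma)$ on which all $\rho_j$ vanish. Since $\Gamma$ is independent, this space has dimension
$4|V(\Gamma)|-|\Gamma|+1$. Now~\eqref{e:count} gives $\rk_p(G)\geq|G|-1$, and
Lemma~\ref{l:special}(a) gives $\rk_p(G+f)\geq|G|$ for every non-edge $f$. Both bounds carry over to
$\RR^4$. By the first bound, the relation of Lemma~\ref{l:relation}(b) is the only one up to a
scalar, so $G$ is a circuit. By the second bound, $G$ is closed.
\end{proof}

\section{Closed circuits whose dependence is forced}
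\label{s:forced}

\paragraph{The graphs.}
For $m\geq1$ we define a bipartite graph $D_m\subseteq L\times R$ with $3m+4$ vertices on each side.
The side $L$ is the disjoint union of $\{a_0,\dots,a_m\}$, pairs $C_1,\dots,C_m$, and a triple $S$.
The side $R$ is partitioned into \emph{classes}: triples $B_1,\dots,B_m$ and pairs $T,T'$. All
vertices of a class $P$ have the same neighborhood $N(P)$, namely
\[
  N(B_i)=\{a_{i-1},a_i\}\cup C_i,\qquad N(T)=S\cup C_1\cup\dots\cup C_m,\qquad
  N(T')=S\cup\{a_0,a_m\}.
\]
For $k\geq3$, let $D^k_m$ arise from $D_m$ by adding $k-3$ \emph{universal} vertices to each side,
each adjacent to the whole enlarged opposite side. Let $K^k_m$ be the complete bipartite graph with
the same sides as $D^k_m$.

\begin{example}\label{ex:D}
The graph $D^k_1$ is $K_{k+4,k+4}$ with the edges of vertex-disjoint copies of $K_{3,3}$, $K_{2,2}$
and $K_{2,2}$ removed. It has $2k+8$ vertices and $(k+4)^2-17>(k+1)^2$ edges. It is a larger
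relative of the $5\times5$ erasure pattern of Holzbaur, Puchinger, Yaakobi and
Wachter-Zeh~\cite{HPYW21}.
\end{example}

\begin{proposition}\label{p:D}
For $k\geq3$ and $m\geq1$, the graph $D^k_m$ is a closed circuit in $\HH^k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:bicone} we may assume $k=3$. Let $p$ be a generic placement in $\Cx^3$, and let
$\Lambda_P$ be the space of dependencies supported on $N(P)$.

We first find all tuples $(\kappa_P)\in\bigoplus_P\Lambda_P$ with $\sum_P\kappa_P=0$. Each
$\Lambda_{B_i}$ is spanned by one vector with support $N(B_i)$. Cancellation at $a_1,\dots,a_{m-1}$
determines the vectors $\kappa_{B_i}$ up to a common scalar. Cancellation at the other vertices of
$L\setminus S$ then determines $\kappa_T$ and $\kappa_{T'}$ outside $S$. Since $p(S)$ is a basis,
these two extend uniquely to dependencies. The total sum is then a dependency supported on $S$, so
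it is zero. Hence the tuples form a one-dimensional space; we fix a nonzero one. The vector
$\kappa_{T'}(a_0)p_{a_0}+\kappa_{T'}(a_m)p_{a_m}$ is nonzero and its direction does not depend on
$p(S)$. Thus $\kappa_{T'}=-\kappa_T$ has no zero on $S$, and every $\kappa_P$ has support exactly
$N(P)$.

A stress supported on $D_m$ consists of columns $W_b\in\Lambda_P$, $b\in P$, such that
$\sum_{b\in R}W_b\otimes p_b=0$. By the previous paragraph, this equation holds if and only if there
is $y\in\Cx^3$ with $\sum_{b\in P}W_b\otimes p_b=\kappa_P\otimes y$ for all classes $P$. Each $p(P)$
is linearly independent, so this means that $y=\sum_{b\in P}y_bp_b$ and $W_b=y_b\kappa_P$ for some
scalars $y_b$. The possible vectors $y$ form the line $\SPAN p(T)\cap\SPAN p(T')$, and for $y\neq0$
all $y_b$ are nonzero by genericity. Therefore $D_m$ is a circuit.

By Lemma~\ref{l:bipartite}(a), it remains to show that no further edge of $L\times R$ is in the
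closure. Suppose that we are given a class $P_0\in\{T,T'\}$, a function $h\colon L\to\Cx$, and
vectors $x_P$ such that
\begin{equation}\label{e:lift}
  h(v)=\ip{x_P}{p_v}\qquad\text{whenever $P\neq P_0$ and $v\in N(P)$.}
\end{equation}
Let $\beta\neq0$ be orthogonal to $p(P_0)$. Put $q_v=h(v)\beta$ for $v\in L$ and
$q_b=-\ip\beta{p_b}x_P$ for $b\in P$; the vector $x_{P_0}$ plays no role. Then
\[
  \eps_{vb}(q)=\ip\beta{p_b}\big(h(v)-\ip{x_P}{p_v}\big)\qquad(v\in L,\ b\in P).
\]
This vanishes on $D_m$, and $\ip\beta{p_b}\neq0$ for $b\notin P_0$. So, given a class $P$ and a
vertex $u\in L\setminus N(P)$, it suffices to satisfy~\eqref{e:lift} with $P_0\neq P$ and
$h(u)\neq\ip{x_P}{p_u}$.

If $P=T'$, take $P_0=T$ and $x_{T'}=0$, and set $h=0$ on $N(T')$ and $h(u)=1$. The existence of
$x_{B_i}$ is equivalent to the single equation $\sum_v\kappa_{B_i}(v)h(v)=0$. We satisfy it by
choosing the value of $h$ at a vertex of $C_i\setminus\{u\}$.

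If $P\neq T'$, take $P_0=T'$ and $x_T=0$. Let $x_{B_i}\neq0$ be orthogonal to $p(C_i)$, scaled so that
$\ip{x_{B_i}}{p_{a_i}}=\ip{x_{B_{i+1}}}{p_{a_i}}$ for $1\leq i<m$. Then~\eqref{e:lift} defines a
function $h$ which vanishes exactly on $N(T)$. This settles the case $P=T$, and also the case
$P=B_i$, $u\in N(T)$. Finally, let $P=B_i$ and $u=a_j$. By symmetry we may assume $j>i$. With
$x_{B_i}$ kept fixed,
\[
  h(a_j)=h(a_{j-1})\,\ip{x_{B_j}}{p_{a_j}}\big/\ip{x_{B_j}}{p_{a_{j-1}}}
\]
is a nonconstant rational function of $p(C_j)$, whereas $\ip{x_{B_i}}{p_{a_j}}$ does not depend on
$p(C_j)$. Hence the two values differ.
\end{proof}

\paragraph{Dependence from submodularity.}
The graph $D^k_m$ is the intersection of two graphs that contain many copies of $K_{k+1,k+1}$. This
has the following consequence.

\begin{proposition}\label{p:forced}
Let $k\geq3$ and $m\geq1$. Let $M$ be a $\{K_{k+1,k+1}\}$-matroid on $K_n\supseteq K^k_m$ in which
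all $k$-degenerate subgraphs of $K^k_m$ are independent. Then $D^k_m$ is dependent in $M$.
\end{proposition}

\begin{proof}
Write $\nul(H)=|H|-\rk_M(H)$. Put $F=D^k_m\cup(L\times T)$ and $F'=D^k_m\cup(L\times T')$, so that
$F\cap F'=D^k_m$. For four-element sets $X\subseteq L$ and $Y\subseteq R$, let $K(X,Y)$ be the copy
of $K_{k+1,k+1}$ in $K^k_m$ spanned by $X$, $Y$ and the universal vertices.

The graph $F$ contains the $2m$ copies $K(N(B_i),B_i+t)$ with $t\in T$. Listed by increasing $i$,
each of them brings the new edge $a_it$. It also contains the two copies $K(S+a,T\cup T')$ with
$a\in\{a_0,a_m\}$, which bring the new edges from $a$ to $T'$. By~\eqref{e:val}, $\nul(F)\geq2m+2$.

In the same way, $F'$ contains the $2m$ copies $K(N(B_i),B_i+t')$ with $t'\in T'$. They can be
followed by the $2m$ copies $K(S+c,T\cup T')$ with $c\in C_1\cup\dots\cup C_m$, which bring the new
edges from $c$ to $T$. Thus $\nul(F')\geq4m$.

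Now fix $t\in T$. Delete from $F\cup F'$ the $3m$ edges $a_ib$ with $b\in B_i$ and the $3m+1$ edges
$ut$ with $u\in L\setminus S$. In the remaining graph, $t$ and the vertices of all $B_i$ have degree
$k$, and there are only $k$ other vertices on their side. So this graph is $k$-degenerate, and
$\nul(F\cup F')\leq6m+1$. By submodularity of the rank,
\[
  \nul(D^k_m)\geq\nul(F)+\nul(F')-\nul(F\cup F')\geq(2m+2)+4m-(6m+1)=1.\qedhere
\]
\end{proof}

\section{Counterexamples to maximality and to uniqueness}
\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:notmax}]
Call a graph \emph{$(d,n)$-good} if it is a closed circuit in $\RR^d$ with $n$ vertices and
$dn-\binom{d+1}2$ edges.

\noindent{\bf Claim: there is a $(4,n)$-good graph for $n=31$ and for every $n\geq327$.}
The graphs $K_4$ and $\Gamma_r$ from Examples~\ref{ex:small} and~\ref{ex:large} are independent in
$\RR^4$ and satisfy $|\Gamma|=4|V(\Gamma)|-10$. By Proposition~\ref{p:expansion}
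and~\eqref{e:count}, every expansion of their tours is good. For $K_4$, three links of length $1$
give $31$ vertices. The tour of $\Gamma_r$ has $2r+7$ pairs. If exactly $j$ links have length $2$,
its expansion has $19r+69+9j$ vertices. Given $n\geq327$, choose $j\in\{0,\dots,18\}$ such that
$r=(n-69-9j)/19$ is an integer. Then $r\geq96/19>5$, so $j\leq2r+7$, as needed.

\noindent{\bf Claim: there is a $(d,n)$-good graph for all $d,n$ as in the theorem.}
By Lemma~\ref{l:cone} and an edge count, the cone over a $(d,n)$-good graph is $(d+1,n+1)$-good. We
apply this $d-4$ times to a $(4,n-d+4)$-good graph.

Now apply Lemma~\ref{l:relax} to $\RR^d_n$ and the family $\FF$ of all copies of a $(d,n)$-good
graph. Here $s$ is the rank of $\RR^d_n$, so $N=\RR^d_n\cup\FF$ is a symmetric matroid of the same
rank that strictly contains $\RR^d_n$. A circuit of $\RR^d_n$ with fewer than $n$ vertices has at
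most $s+1$ edges and is not in $\FF$, so it is a circuit of $N$. Thus, if $\RR^d_n$ is an
$\XX$-matroid for a family $\XX$ of graphs with fewer than $n$ vertices, then so is $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:four}]
Expand the tour of the $4$-cycle from Example~\ref{ex:small} using two links of length $1$. By
Proposition~\ref{p:expansion}, the result $G$ is a closed circuit in $\RR^4_n$. It has $22$ vertices
and $76$ edges. Lemma~\ref{l:relax} with $\FF=\{G\}$ gives a $\{K_6,K_{6,6}\}$-matroid in which $G$
is independent. Any maximal $\{K_6,K_{6,6}\}$-matroid above it differs from $\RR^4_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:h}]
Choose $m$ so that $D=D^d_m$ has more edges than every member of $\XX$, and let $n\geq|V(D)|$. If the
members of $\XX$ have at most $(d+1)^2$ edges, then by Example~\ref{ex:D} we can take $m=1$, and
$|V(D)|=2d+8$.

\noindent{\bf Claim: $D$ is independent in some maximal $\XX$-matroid.}
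By Proposition~\ref{p:D} we can apply Lemma~\ref{l:relax} to $\HH^d_n$ and $\FF=\{D\}$. The result is
an $\XX$-matroid in which $D$ is independent, and we take a maximal $\XX$-matroid above it.

\noindent{\bf Claim: $D$ is dependent in some maximal $\XX$-matroid.}
Take a maximal $\XX$-matroid containing $\HH^d_n$. All $d$-degenerate graphs are independent in it,
so Proposition~\ref{p:forced} applies with $k=d$.

The two maximal matroids are distinct. By~\cite[Lemma~1.2]{JT24}, $\val_\XX$ is not submodular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:r}]
Let $k=d+1$ and $D=D^k_1$. This graph has $2d+10$ vertices and more than $(d+2)^2$ edges. For $d\geq5$
we have $2d+10<\binom{d+2}2$. By Lemma~\ref{l:bipartite}(b), $K^k_1$ is therefore a flat of
$\RR^d_n$ on which $\RR^d_n$ agrees with $\HH^k$.

\noindent{\bf Claim: $D$ is independent in some maximal $\XX$-matroid.}
By Proposition~\ref{p:D} and the preceding sentence, $D$ is a closed circuit in $\RR^d_n$. We apply
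Lemma~\ref{l:relax} with $\FF=\{D\}$ and pass to a maximal $\XX$-matroid above the result.

\noindent{\bf Claim: $D$ is dependent in some maximal $\XX$-matroid.}
The $k$-degenerate subgraphs of $K^k_1$ are independent in $\HH^k$, and hence in $\RR^d_n$. Since
$K_{k+1,k+1}\in\XX$, Proposition~\ref{p:forced} applies to any maximal $\XX$-matroid containing
$\RR^d_n$.

As before, we have two distinct maximal $\XX$-matroids, and $\val_\XX$ is not submodular.
\end{proof}

\section{Questions}
\label{s:questions}

\paragraph{The lowest dimensions.}
The only dimension in which Conjecture~\ref{c:r} remains open is $d=3$. In two further cases the
conjectured matroid is not maximal, but our arguments do not exclude another candidate.

\begin{question}
For large $n$, is there a unique maximal $\{K_4,K_{3,3}\}$-matroid? Is there a unique maximal
$\{K_6,K_{6,6}\}$-matroid?
\end{question}

\paragraph{Matroids of full rank.}
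In a $K_{d+2}$-matroid of rank $dn-\binom{d+1}2$, all $d$-degenerate graphs are
independent~\cite{Ngu10}. By Proposition~\ref{p:forced}, a $\{K_{d+2},K_{d+1,d+1}\}$-matroid in which
$D^d_m$ is independent must therefore have smaller rank. So Theorem~\ref{t:h} does not answer the
following.

\begin{question}
Let $d\geq2$. Is there a unique maximal element among the $\{K_{d+2},K_{d+1,d+1}\}$-matroids of rank
$dn-\binom{d+1}2$?
\end{question}

\paragraph{The cofactor matroid.}
Whiteley~\cite{Whi96} conjectured that the generic cofactor matroid $\CC^d_n$ is the unique maximal
abstract $d$-rigidity matroid. Our links rely on the dependence of $K_{6,6}$ in $\RR^4$, and this
graph is independent in $\CC^4_n$. By Lemma~\ref{l:relax}, a positive answer to the last question
would disprove his conjecture.

\begin{question}
Does $\CC^d_n$ have a circuit-hyperplane other than $K_{d+2}$ for some $d\geq4$ and some $n$?
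\end{question}

\end{document}
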